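\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bandlimited signals from noise-shaped random samples]{On the reconstruction error for noise-shaped random samples of bandlimited signals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Noise-shaping quantizers represent a bandlimited signal accurately with a fixed, coarse alphabet. Joy, Krahmer, Lupoli and Ramakrishnan showed that this remains true when the $m$ sample points are drawn uniformly at random from an interval. With high probability, and uniformly over all real $\pi$-bandlimited functions bounded by one, their reconstruction has $L^2[-R,R]$ error $O(Rm^{-3/8})$ for seventh-order $\Sigma\Delta$ quantization and $O(Rm^{-7/16})$ for distributed noise-shaping. We give a short proof of both theorems for the same samples, quantizers and reconstruction operator, with smaller constants. We view the reconstruction as a least-squares fit and test its normal equations against three truncations of the error. The only concentration result needed is the bounded differences inequality.
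\end{abstract}

\section{Introduction}

An analog signal is digitized by recording its values at a discrete set of points and then replacing these values with elements of a finite alphabet. For bandlimited functions sampled on a fine grid, both operations are well understood. Daubechies and DeVore \cite{DD} obtained polynomial error decay of any order in the oversampling ratio by means of $\Sigma\Delta$ quantization, and exponential decay was achieved in \cite{Gun,DGK}. Chou and G\"unt\"urk \cite{CG} later introduced distributed noise-shaping, in which the quantized values are combined block by block before reconstruction. Huynh and Saab \cite{HS} used such block combinations, called condensation operators, for both kinds of quantizer.

\smallskip
Less is known when the sample points are random. Bass and Gr\"ochenig \cite{BG1,BG2} proved sampling inequalities for unquantized random samples, and Powell, Tanner, Wang and Y{\i}lmaz \cite{PTWY} analyzed $\Sigma\Delta$ quantization on randomly shifted grids. Noise-shaping for independent, uniformly distributed points was first treated by Joy, Krahmer, Lupoli and Ramakrishnan \cite{JKLR}; see also their conference paper \cite{JKLRc}. An extension to several variables and to finer partitions of the samples was announced in \cite{Joy}.

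\smallskip
The subject of this paper is the pair of main results of \cite{JKLR}, Theorems 6.3 and 6.6 there. Let $R>1$, and draw $m$ independent points uniformly from $[-R-3m^{1/16},R+3m^{1/16}]$, where $m$ is large and satisfies certain divisibility conditions. The samples of $f$ are given random signs and quantized, and a linear operator, recalled in Section \ref{sec:pipeline}, produces an approximation $f^\sharp$. For a stable seventh-order $\Sigma\Delta$ scheme, Theorem \ref{thm:sd} gives
\begin{equation}\label{eq:introsd}
\|f-f^\sharp\|_{L^2[-R,R]}\le \frac{d_1R}{m^{3/8}}
\quad\text{with probability at least}\quad 1-4\exp\Big(-\frac{m^{5/16}}{d_2R}\Big).
\end{equation}
For distributed noise-shaping, Theorem \ref{thm:beta} gives
\begin{equation}\label{eq:introbeta}
\|f-f^\sharp\|_{L^2[-R,R]}\le \frac{d_1R}{m^{7/16}}
\quad\text{with probability at least}\quad 1-4\exp\Big(-\frac{m^{3/8}}{d_2R}\Big).
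\end{equation}
Each bound holds simultaneously for all real-valued $\pi$-bandlimited $f$ with $\|f\|_\infty\le1$. These are the statements of \cite{JKLR}, except that the factor $17m^{15/16}$ in the failure probability has become $4$ and our constants $d_1,d_2$ are smaller. The required size of $m$ does not depend on $R$. If $m\ge R^{16}$, the same proof also improves the rate in \eqref{eq:introbeta} to $m^{-5/8}$ (Remark \ref{rem:faster}).

\smallskip
We now compare the two proofs. The reconstruction lies in a finite-dimensional space that represents $f$ poorly near the ends of the sampling interval. The difficulty is to keep the resulting error away from $[-R,R]$, and for this purpose the samples are sorted into three bins. The analysis in \cite{JKLR} first bounds the truncation error and the reproducing kernel of the space. It then diagonalizes a concentration operator for each bin and applies an adapted matrix concentration inequality to it. Finally, it expands the inverse frame operator in a Neumann series and estimates the terms through the interactions of kernels from different bins.

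We replace these steps with one recursion. Let $e=f^\sharp-f$, and let $P_0e,\dots,P_3e$ be truncations of $e$ to four nested intervals, with one bin boundary between each interval and the next. If the frame is tight up to an error $t$, the normal equations give
\[
\|P_{i-1}e\|\le t\,\|P_ie\|+(\text{quantization error})+(\text{negligible tail}),\qquad i=1,2,3.
\]
A crude bound on $\|P_3e\|$ therefore improves by a factor $t^3$ on $[-R,R]$, where the Neumann series argument gains $t^2$. With the extra factor, a rough estimate of $t$ is enough. We obtain one in the Hilbert--Schmidt norm, for all bins at once, from a scalar concentration inequality.

\smallskip
The reconstruction scheme, the second moment computation behind it, and the insight that the bins confine the boundary error are all due to \cite{JKLR}. Iterating an orthogonality relation over nested regions is the method of Nitsche and Schatz \cite{NS} for interior estimates of Galerkin approximations. Controlling a least-squares fit through its random Gram matrix is standard \cite{CM}, and so is the use of Hilbert--Schmidt concentration for empirical operators \cite{RBD}. Our contribution is to combine these ideas in the present problem. No estimate from \cite{JKLR} is used.

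\smallskip
The paper is arranged as follows. Section \ref{sec:prelim} collects background on concentration, quantization and sampling. Section \ref{sec:pipeline} describes the reconstruction scheme. Sections \ref{sec:space} and \ref{sec:frame} treat the approximation space and the random frame. The recursion and the two main theorems are proved in Section \ref{sec:error}, and Section \ref{sec:remarks} contains some closing comments.

\section{Preliminaries and Notations}\label{sec:prelim}

\begin{itemize}
\item The norm of $L^2(\mathbb R)$ is $\|\cdot\|$, and $\|\cdot\|_2$ is the Euclidean norm. Both inner products are written $\langle\cdot,\cdot\rangle$. The length of a set $I\subset\mathbb R$ is $|I|$.
\item The condition in \cite{JKLR} that $m^{15/16}$ be an integer dividing $m$ says that $m=N^{16}$ for an integer $N$. Throughout, $R>1$ and
\[
m=N^{16},\qquad T:=R+3N.
\]
\end{itemize}

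McDiarmid's bounded differences inequality \cite{McD} states the following. If a function $Y$ of independent random variables changes by at most $c_j$ when only the $j$th variable is changed, then $\mathbb P(Y\ge\mathbb EY+s)\le\exp(-2s^2/\sum_jc_j^2)$ for all $s>0$. We use it through a well-known consequence (compare \cite{Pin,STC}).

\begin{lemma}\label{lem:hoeffding}
Let $Z_1,\dots,Z_n$ be independent random vectors in a separable Hilbert space, with $\|Z_j\|\le a_j$ and $\sum_ja_j^2\le\sigma^2$. Then $Y:=\|\sum_j(Z_j-\mathbb EZ_j)\|$ satisfies
\[
\mathbb P(Y>s)\le2\exp\Big(-\frac{s^2}{8\sigma^2}\Big)\qquad\forall\, s>0.
\]
\end{lemma}

\begin{proof}
If $s<2\sigma$, the right side exceeds one. Otherwise, independence gives $\mathbb EY^2\le\sigma^2$, so $\mathbb EY\le s/2$. Apply McDiarmid's inequality with $c_j=2a_j$ and deviation $s/2$.
\end{proof}

\subsection{Noise-shaping quantizers}
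Fix $\delta>0$, a positive integer $L$, and the alphabet $\mathcal A_L^\delta=\{\pm\delta,\pm3\delta,\dots,\pm(2L-1)\delta\}$. A quantizer maps a vector $y\in[-1,1]^{JN}$, regarded as $J$ consecutive blocks of length $N$, to a vector $q$ with entries in $\mathcal A_L^\delta$. Each scheme below comes with a row vector $\nu\in\mathbb R^N$ with positive entries. Put
\[
v:=\frac{\nu}{\|\nu\|_1},\qquad V:=I_J\otimes v,\qquad \kappa:=\frac1{\|v\|_2^2}\in[1,N].
\]
The condensation operator $V$ replaces each block with its $v$-weighted average. All we need from the quantizer is a bound on $\|V(y-q)\|_\infty$. The two bounds below are known \cite{CG,HS}, and we include their derivations.

\subsubsection{$\Sigma\Delta$ quantization}
Let $\mathsf S$ be the delay, $(\mathsf Su)_s=u_{s-1}$, with $u_s=0$ for $s\le0$. A seventh-order $\Sigma\Delta$ scheme is \emph{stable with bound $U$} if, for every input with $\|y\|_\infty\le1$,
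\[
y-q=(1-\mathsf S)^7u,\qquad\|u\|_\infty\le U.
\]
The scheme used in \cite{JKLR} is that of \cite{KSW}. It has this property with a constant $U$ depending only on $L$ and $\delta$, denoted $\delta C(7)$ in \cite{JKLR}.

Suppose $N=7\ell-6$ for an integer $\ell$, and let $\nu$ list the $N$ coefficients of $\omega(z)=(1+z+\dots+z^{\ell-1})^7$. This list is symmetric and has sum $\ell^7$. Since $\omega(z)(1-z)^7=(1-z^\ell)^7$,
\[
(V(y-q))_j=\ell^{-7}\big(\omega(\mathsf S)(y-q)\big)_{jN}=\ell^{-7}\big((1-\mathsf S^\ell)^7u\big)_{jN}.
\]
As $\ell\ge N/7$, it follows that
\begin{equation}\label{eq:sd}
\|V(y-q)\|_\infty\le 2^7\ell^{-7}U\le 14^7UN^{-7}.
\end{equation}

\subsubsection{Distributed noise-shaping quantization}
Let $1<\beta<2L-1/\delta$. Each block $(y_1,\dots,y_N)$ is quantized separately. Starting from $u_0=0$, one takes for $q_s$ an element of $\mathcal A_L^\delta$ nearest to $y_s+\beta u_{s-1}$ and sets $u_s=y_s+\beta u_{s-1}-q_s$. Because $1+\beta\delta\le2L\delta$, induction gives $|u_s|\le\delta$.

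Here $\nu=(\beta^{-1},\dots,\beta^{-N})$. The sum $\sum_s\beta^{-s}(y_s-q_s)$ telescopes to $\beta^{-N}u_N$, and $\|\nu\|_1\ge\beta^{-1}$. Hence
\begin{equation}\label{eq:beta}
\|V(y-q)\|_\infty\le\delta\beta^{1-N},\qquad
\kappa=\frac{\beta+1}{\beta-1}\cdot\frac{1-\beta^{-N}}{1+\beta^{-N}}\le K_\beta:=\frac{\beta+1}{\beta-1}.
\end{equation}

\subsection{Sampling of bandlimited functions}
With $\hat f(\xi)=(2\pi)^{-1/2}\int f(x)\exp(-ix\xi)\,dx$, the class of signals is
\[
C_{[-\pi,\pi]}:=\{f\in L^2(\mathbb R):\ \supp\hat f\subset[-\pi,\pi],\ f\text{ is real valued},\ \|f\|_\infty\le1\}.
\]
Fix a function $g$ such that $\hat g$ is smooth, equals $(4\pi)^{-1/2}$ on $[-\pi,\pi]$, vanishes outside $[-3\pi,3\pi]$, and satisfies $\sum_{n\in\mathbb Z}|\hat g(\xi+4\pi n)|^2=(4\pi)^{-1}$ for all $\xi$. Then $g$ is a Schwartz function, and its translates $g_k:=g(\cdot-k/2)$, $k\in\mathbb Z$, are orthonormal. Let $\mathcal H$ be their closed span. Expanding the $4\pi$-periodization of $\hat f$ in a Fourier series gives the classical oversampling formula
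\begin{equation}\label{eq:shannon}
f=\frac1{\sqrt2}\sum_{k\in\mathbb Z}f\Big(\frac k2\Big)g_k\qquad\forall\,f\in C_{[-\pi,\pi]}.
\end{equation}
In particular, $C_{[-\pi,\pi]}\subset\mathcal H$. Functions in $\mathcal H$ have spectrum in $[-3\pi,3\pi]$, so Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sup}
\|\varphi\|_\infty\le\sqrt3\,\|\varphi\|\qquad\forall\,\varphi\in\mathcal H.
\end{equation}

\section{Sampling, quantization and reconstruction}\label{sec:pipeline}

This section restates the scheme of \cite{JKLR}, with the parameters used in its main theorems. In the notation of that paper, these are $\epsilon R=N$ and $p=N^{15}$.

\subsection{The samples and their quantization}
Let $x_1,\dots,x_m$ be independent and uniform on $[-T,T]$. The three bins are
\[
I_1=\{|x|<R+N\},\qquad I_2=\{R+N\le|x|<R+2N\},\qquad I_3=\{R+2N\le|x|\le T\}.
\]
Suppose $m_i$ points fall in $I_i$, and put $n_i=\lfloor m_i/N\rfloor$. The first $n_iN$ of these points, in order of arrival, are cut into $n_i$ blocks of length $N$, and the others are discarded. Number the $J=n_1+n_2+n_3$ blocks bin by bin, and let $x_{js}$ be the $s$th point of block $j$. A block in $I_i$ receives the weight $w_j:=|I_i|/n_i$, so that $\sum_jw_j\le2T$.

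Let $\epsilon_{js}$ be independent symmetric signs, independent of the points, and set
\[
E\varphi:=(\varphi(x_{js}))_{j,s},\qquad\Phi:=\operatorname{diag}(\epsilon_{js}),\qquad W:=\operatorname{diag}(\sqrt{w_j}).
\]
For $f\in C_{[-\pi,\pi]}$, the vector passed to the quantizer is $y:=\Phi Ef$, and the output is $q$.

\subsection{The reconstruction as a least-squares fit}
The approximation space is
\[
X:=\Span\{g_k:|k|/2\le R+\tfrac52N\}.
\]
Let $B$ be the restriction of $WV\Phi E$ to $X$. When $B$ is injective, it is the analysis operator of a frame for $X$. The reconstruction operator $F_{WV}$ of \cite{JKLR} applies the canonical dual frame to $WVq$, that is,
\[
f^\sharp:=F_{WV}q=(B^*B)^{-1}B^*WVq.
\]
Thus $f^\sharp$ minimizes $\|Bh-WVq\|_2$ over $h\in X$. We rescale by setting
\[
A:=\sqrt\kappa\,WV\Phi E:\mathcal H\to\mathbb C^J,\qquad b:=\sqrt\kappa\,WVq,\qquad M:=\sqrt{2\kappa T}\ge1.
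\]
The normal equations then read
\begin{equation}\label{eq:normal}
\langle Af^\sharp-b,Ah\rangle=0\qquad\forall\,h\in X.
\end{equation}
The coordinates of $A$ are the functionals $A_j\varphi=\sqrt{\kappa w_j}\sum_sv_s\epsilon_{js}\varphi(x_{js})$. Since $\|v\|_1=1$,
\begin{equation}\label{eq:block}
|A_j\varphi|\le\sqrt{\kappa w_j}\,\max_s|\varphi(x_{js})|,\qquad\text{and}\qquad\sum_j\kappa w_j\le M^2.
\end{equation}

\section{Localization in the approximation space}\label{sec:space}

Define
\[
\Gamma:=\max\Big\{1,\ \|g\|_{L^1},\ \sup_x\sum_k|g_k(x)|\Big\},\qquad
\tau:=\sup_x\sum_{k:\,|x-k/2|\ge N/2}|g_k(x)|.
\]
As $g$ is a Schwartz function, $\Gamma$ is finite and $\tau$ decays faster than every power of $N$. We fix $N_0\ge2$, depending only on $g$, such that $30\Gamma\tau\le N^{-24}$ whenever $N\ge N_0$.

Up to and including Lemma \ref{lem:step}, we work with a parameter $t$ and assume that
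\begin{equation}\label{eq:standing}
N\ge N_0,\qquad0<t\le\tfrac12,\qquad\kappa T\le tN^8.
\end{equation}
Since $\kappa T\ge1$, this gives the following inequality, which will absorb all tail terms:
\begin{equation}\label{eq:tail}
15\Gamma M^2\tau=30\Gamma\kappa T\tau\le(\kappa T)^3N^{-24}\le t^3.
\end{equation}

For $i=0,1,2,3$, let $P_i$ be the orthogonal projection onto $\Span\{g_k:|k|/2\le R+(i+\frac12)N\}$. The range of $P_2$ is $X$.

\begin{lemma}\label{lem:local}
Let $\varphi=\sum_kc_kg_k\in\mathcal H$ with $|c_k|\le c$ for all $k$. Then $\|\varphi\|_\infty\le c\Gamma$, and
\begin{align*}
|(\varphi-P_i\varphi)(x)|&\le c\tau\quad\text{if }|x|\le R+iN,\\
|P_i\varphi(x)|&\le c\tau\quad\text{if }|x|\ge R+(i+1)N.
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from the definition of $\Gamma$. In the other two, every $g_k$ that occurs has $|x-k/2|\ge N/2$.
\end{proof}

\begin{lemma}\label{lem:leak}
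Every $h\in X$ satisfies $\int_{|x|>T}|h|^2\le\frac{t^2}4\|h\|^2$.
\end{lemma}

\begin{proof}
The function $h=P_2h$ has at most $4T$ nonzero coefficients, each bounded by $\|h\|$. Hence $\|h\|_{L^1}\le4T\Gamma\|h\|$, and $|h(x)|\le\tau\|h\|$ for $|x|>T$ by Lemma \ref{lem:local}. The integral is thus at most $4T\Gamma\tau\|h\|^2$. By \eqref{eq:tail}, $4T\Gamma\tau\le2\Gamma M^2\tau\le t^2/4$.
\end{proof}

\section{Near tightness of the random frame}\label{sec:frame}

The next lemma is the only probabilistic step. One of its two functions may be any element of $\mathcal H$, which is what allows the recursion to be applied at the outer boundary $|x|=T$ as well.

\begin{lemma}\label{lem:frame}
With probability at least $1-4\exp\big(-\frac{t^2N^{15}}{4608\,\kappa^2T^2}\big)$,
\begin{equation}\label{eq:tight}
|\langle A\varphi,Ah\rangle-\langle\varphi,h\rangle|\le t\,\|\varphi\|\,\|h\|\qquad\forall\,\varphi\in\mathcal H,\ h\in X.
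\end{equation}
\end{lemma}

\begin{proof}
We first bound the weights. Apply Lemma \ref{lem:hoeffding} to the $m$ unit vectors in $\mathbb R^3$ that indicate the bin of each point, with $\sigma^2=m$ and $s=mN/(2T)$. As $|I_i|\ge2N$, outside an event of probability at most $2\exp(-mN^2/(32T^2))$ we have
\[
m_i\ge\frac{m|I_i|}{2T}-\frac{mN}{2T}\ge\frac{m|I_i|}{4T},\qquad i=1,2,3.
\]
Then $m_i/N\ge1$ by \eqref{eq:standing}, so $n_i\ge m_i/(2N)$. Every bin therefore contains a block, and
\begin{equation}\label{eq:weights}
w_j\le8TN^{-15}\quad\forall\,j,\qquad\sum_jw_j^2\le16T^2N^{-15}.
\end{equation}

Now condition on the bin of every sample point, and suppose the above bounds on the $m_i$ hold. This fixes $J$ and the weights, while the $x_{js}$ are independent and uniform on their bins. The rank-one operators $Z_j:=A_j^*A_j$ on $\mathcal H$ are then independent. By \eqref{eq:sup} and \eqref{eq:block}, their Hilbert--Schmidt norms satisfy $\|Z_j\|_{HS}=\|A_j\|^2\le3\kappa w_j$. For a block in $I_i$, averaging over the signs removes the cross terms, so
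\[
\mathbb E\langle Z_j\varphi,h\rangle=\mathbb E\big[A_j\varphi\,\overline{A_jh}\big]=\kappa w_j\|v\|_2^2\,\frac1{|I_i|}\int_{I_i}\varphi\bar h=\frac1{n_i}\int_{I_i}\varphi\bar h.
\]
Summing over all blocks gives $\mathbb E\langle A\varphi,Ah\rangle=\int_{-T}^T\varphi\bar h$.

Apply Lemma \ref{lem:hoeffding} in the space of Hilbert--Schmidt operators with $s=t/2$. By \eqref{eq:weights}, we may take $\sigma^2=144\kappa^2T^2N^{-15}$. The Hilbert--Schmidt norm dominates the operator norm, so outside an event of conditional probability at most $2\exp(-t^2N^{15}/(4608\kappa^2T^2))$,
\[
\Big|\langle A\varphi,Ah\rangle-\int_{-T}^T\varphi\bar h\Big|\le\frac t2\|\varphi\|\,\|h\|\qquad\forall\,\varphi,h\in\mathcal H.
\]
For $h\in X$, Lemma \ref{lem:leak} gives $|\int_{|x|>T}\varphi\bar h|\le\frac t2\|\varphi\|\,\|h\|$, and \eqref{eq:tight} follows. The first of our two bounds on the failure probability is smaller than the second, which completes the proof.
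\end{proof}

Taking $\varphi=h$ in \eqref{eq:tight} yields the frame inequality
\begin{equation}\label{eq:frame}
\tfrac12\|h\|^2\le\|Ah\|_2^2\le\tfrac32\|h\|^2\qquad\forall\,h\in X.
\end{equation}
In particular, $F_{WV}$ is well defined whenever \eqref{eq:tight} holds.

\section{Bounding the error on \texorpdfstring{$[-R,R]$}{[-R,R]}}\label{sec:error}

We begin with the recursion. It is deterministic, and both main theorems will follow from it.

\begin{lemma}\label{lem:step}
Assume \eqref{eq:standing} and \eqref{eq:tight}. Let $f\in C_{[-\pi,\pi]}$, and let $q$ be any vector with $\|V(y-q)\|_\infty\le\eta\le1$. Put $e:=F_{WV}q-f$. Then $\|P_3e\|\le5M$, every coefficient $\langle e,g_k\rangle$ is at most $5M$ in modulus, and
\begin{equation}\label{eq:step}
\|P_{i-1}e\|\le t\,\|P_ie\|+2M\eta+5\Gamma M^3\tau,\qquad i=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
We have $b-Af=\sqrt\kappa\,WV(q-y)$, so \eqref{eq:block} gives $\|b-Af\|_2\le M\eta$ and $\|Af\|_2\le M$. By \eqref{eq:normal}, $Af^\sharp$ is an orthogonal projection of $b$. Using \eqref{eq:frame}, we obtain
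\[
\|f^\sharp\|\le\sqrt2\,\|Af^\sharp\|_2\le\sqrt2\,\|b\|_2\le3M.
\]
By \eqref{eq:shannon}, the coefficients of $f$ are bounded by $1/\sqrt2$. Hence $\|P_3f\|^2\le\frac12(4R+14N+1)\le4M^2$, and the first two claims follow.

Fix $i\in\{1,2,3\}$, and put $h:=P_{i-1}e\in X$ and $z:=e-P_ie$. The normal equations \eqref{eq:normal} say that $\langle Ae,Ah\rangle=\langle b-Af,Ah\rangle$. Since $\|h\|^2=\langle P_ie,h\rangle$,
\begin{equation}\label{eq:identity}
\|h\|^2=\big(\langle P_ie,h\rangle-\langle AP_ie,Ah\rangle\big)+\langle b-Af,Ah\rangle-\langle Az,Ah\rangle.
\end{equation}
In modulus, the first term is at most $t\|P_ie\|\,\|h\|$ by \eqref{eq:tight}, and the second is at most $2M\eta\|h\|$ by \eqref{eq:frame}.

For the third term, observe that \emph{every block lies entirely in $\{|x|\le R+iN\}$ or entirely in $\{|x|\ge R+iN\}$}. By Lemma \ref{lem:local}, on the first set we have $|z|\le5M\tau$ and $|h|\le\Gamma\|h\|$, and on the second we have $|z|\le5M\Gamma$ and $|h|\le\tau\|h\|$. In both cases, \eqref{eq:block} gives $|A_jz|\,|A_jh|\le5\kappa w_jM\Gamma\tau\|h\|$. Summing over $j$ yields $|\langle Az,Ah\rangle|\le5\Gamma M^3\tau\|h\|$. If $h\neq0$, dividing \eqref{eq:identity} by $\|h\|$ proves \eqref{eq:step}, and if $h=0$ there is nothing to prove.
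\end{proof}

\begin{lemma}\label{lem:main}
Let $N\ge N_0$ and $0<t\le\frac12$. With probability at least $1-4\exp\big(-\frac{t^2N^{15}}{4608\,\kappa^2T^2}\big)$, the operator $F_{WV}$ is well defined and
\[
\|f-F_{WV}q\|_{L^2[-R,R]}\le\sqrt{2\kappa T}\,(6t^3+4\eta)
\]
for all $f\in C_{[-\pi,\pi]}$, all $\eta\le1$ and all $q$ with $\|V(y-q)\|_\infty\le\eta$.
\end{lemma}

\begin{proof}
If $\kappa T>tN^8$, the probability bound is negative. We may thus assume \eqref{eq:standing} and work on the event of Lemma \ref{lem:frame}. Three applications of \eqref{eq:step}, with $1+t+t^2\le2$, give
\[
\|P_0e\|\le5Mt^3+4M\eta+10\Gamma M^3\tau.
\]
By Lemma \ref{lem:local}, $\|e-P_0e\|_{L^2[-R,R]}\le\sqrt{2R}\cdot5M\tau\le5\Gamma M^3\tau$. Add the two bounds and use $15\Gamma M^3\tau\le Mt^3$, which is \eqref{eq:tail}.
\end{proof}

It remains to choose $t$. One choice serves both quantizers.

\begin{corollary}\label{cor:main}
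Let $N\ge N_0$ and $\rho\ge\kappa R$. With probability at least $1-4\exp\big(-\frac{N^6}{73728\,\rho}\big)$, the operator $F_{WV}$ is well defined and, for all $f,\eta,q$ as in Lemma \ref{lem:main},
\[
\|f-F_{WV}q\|_{L^2[-R,R]}\le17\rho N^{-7}+12\sqrt{\rho N}\,\eta.
\]
\end{corollary}

\begin{proof}
We may assume $\rho\le N^6$, as the probability bound is negative otherwise. Take $t=\rho^{1/6}N^{-5/2}$, so that $t\le N^{-3/2}\le\frac12$. Since $\kappa\le N$ and $1\le\rho\le N^6$,
\[
\kappa T\le\rho+3N^2\le4N^2\rho^{2/3},\qquad\text{and hence}\qquad\frac{t^2N^{15}}{\kappa^2T^2}\ge\frac{N^6}{16\rho}.
\]
This gives the stated probability. Also $\kappa T\le4\rho N$, so the error in Lemma \ref{lem:main} is at most $\sqrt{8\rho N}\,(6\rho^{1/2}N^{-15/2}+4\eta)$. Finally, $6\sqrt8<17$ and $4\sqrt8<12$.
\end{proof}

\subsection{\texorpdfstring{$\Sigma\Delta$}{Sigma-Delta} quantization}

\begin{theorem}\label{thm:sd}
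Fix a seventh-order $\Sigma\Delta$ scheme that is stable with bound $U$. Let $R>1$. Suppose that $m^{1/16}$ is an integer, that $7$ divides $m^{1/16}-1$, and that $m$ is sufficiently large in terms of $g$ and $U$ only. Let $x_1,\dots,x_m$ be independent and uniform on $[-R-3m^{1/16},R+3m^{1/16}]$, and let $q$ be the output of the scheme for $y=\Phi Ef$. Then, with probability at least $1-4\exp\big(-\frac{m^{5/16}}{d_2R}\big)$,
\[
\|f-F_{WV}q\|_{L^2[-R,R]}\le\frac{d_1R}{m^{3/8}}\qquad\forall\,f\in C_{[-\pi,\pi]},
\]
where $d_1=17+12\cdot14^7U$ and $d_2=73728$.
\end{theorem}

\begin{proof}
By \eqref{eq:sd}, we may take $\eta=14^7UN^{-7}$, which is at most one for large $N$. Corollary \ref{cor:main} with $\rho=NR$ gives the stated probability and bounds the error by $(17R+12\cdot14^7U\sqrt R)N^{-6}$. This is at most $d_1Rm^{-3/8}$.
\end{proof}

\subsection{Distributed noise-shaping quantization}

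\begin{theorem}\label{thm:beta}
Let $R>1$ and $1<\beta<2L-1/\delta$. Suppose that $m^{1/16}$ is an integer and that $m$ is sufficiently large in terms of $g$, $\beta$ and $\delta$ only. Let $x_1,\dots,x_m$ be independent and uniform on $[-R-3m^{1/16},R+3m^{1/16}]$, and let $q$ be the output of the distributed noise-shaping quantizer for $y=\Phi Ef$. Then, with probability at least $1-4\exp\big(-\frac{m^{3/8}}{d_2R}\big)$,
\[
\|f-F_{WV}q\|_{L^2[-R,R]}\le\frac{d_1R}{m^{7/16}}\qquad\forall\,f\in C_{[-\pi,\pi]},
\]
where $d_1=18K_\beta$, $d_2=73728K_\beta$ and $K_\beta=\frac{\beta+1}{\beta-1}$.
\end{theorem}

\begin{proof}
By \eqref{eq:beta}, we may apply Corollary \ref{cor:main} with $\rho=K_\beta R$ and $\eta=\delta\beta^{1-N}$. For large $N$ we have $12\eta\le N^{-15/2}$, so the error is at most $(17\rho+\sqrt\rho)N^{-7}\le d_1Rm^{-7/16}$.
\end{proof}

\begin{remark}
In \cite{JKLR}, the value of $d_2$ is $145152$ for $\Sigma\Delta$ quantization and $145152K_\beta$ for distributed noise-shaping. The value of $d_1$ there is at least $\max\{2^{13},56^8U\}$ and $2^{13}K_\beta^2$, respectively. Theorems \ref{thm:sd} and \ref{thm:beta} therefore imply the original statements with their original constants.
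\end{remark}

\begin{remark}\label{rem:faster}
In the setting of Theorem \ref{thm:beta}, suppose also that $m\ge R^{16}$. Then $\kappa T\le4K_\beta N$. Lemma \ref{lem:main} with $t=N^{-7/2}$ shows that, for large $m$,
\[
\|f-F_{WV}q\|_{L^2[-R,R]}\le18\sqrt{K_\beta}\,m^{-5/8}\qquad\forall\,f\in C_{[-\pi,\pi]}
\]
with probability at least $1-4\exp\big(-m^{3/8}/(73728K_\beta^2)\big)$.
\end{remark}

\section{Concluding remarks}\label{sec:remarks}

We have derived both main theorems of \cite{JKLR} from one concentration estimate and the identity \eqref{eq:identity}. The proof also shows what each part of the scheme is for.
\begin{itemize}
\item The random signs and the weights $w_j$ make $\langle A\varphi,Ah\rangle$ an unbiased estimate of $\int_{-T}^T\varphi\bar h$, once every bin contains a block.
\item The bins ensure that no block straddles $|x|=R+N$ or $|x|=R+2N$. These two boundaries, together with the end $|x|=T$ of the sampling interval, each contribute a factor $t$.
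\item The quantizer enters only through $\kappa$ and $\eta$. Lemma \ref{lem:main} therefore applies to every positive vector $\nu$ and every quantizer for which $\|V(y-q)\|_\infty$ is small.
\end{itemize}
We do not claim that the rates obtained here are optimal for this reconstruction operator.

\end{document}
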